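\documentclass[12pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\Ten}{\mathsf{T}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\HY}{\mathrm{HY}}
\newcommand{\CN}{\mathrm{CN}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\tCR}{\widetilde{\mathrm{CR}}}
\newcommand{\tHR}{\widetilde{\mathrm{HR}}}
\newcommand{\tCQ}{\widetilde{\mathrm{CQ}}}
\newcommand{\ho}{/\!\!/}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{letterthm}{Theorem}
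\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf The homology of permutation solutions\\ of the Yang--Baxter equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{\vspace{-2\baselineskip}}

\begin{abstract}
\noindent
Set-theoretic solutions of the Yang--Baxter equation have a homology theory that extends the one for racks, but outside of racks its torsion is known mostly in low degrees. We determine the integral homology of all permutation solutions in all degrees. This proves the conjecture of Przytycki, Vojt\v{e}chovsk\'y, and Yang on cyclic biquandles. We follow the strategy that Lebed and Szymik used for permutation racks, in which free resolutions lead to Borel homology, and we refine it to a natural equivalence of chain complexes. A further computation gives the integral homology of all indecomposable non-degenerate solutions of prime order.

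\vspace{\baselineskip}
\noindent
16T25 (20N02, 55N91, 57K12).

\vspace{\baselineskip}
\noindent
Yang--Baxter homology, permutation solutions, biquandles, racks, Borel homology.
\end{abstract}

The set-theoretic Yang--Baxter equation, whose study was proposed by Drinfeld~\cite{Drinfeld}, links braids and knots with groups and Hopf algebras. Carter, Elhamdadi, and Saito~\cite{CES} attached homology groups to its solutions and used cocycles to build knot invariants. For solutions that come from racks this is rack homology, where several complete computations are available~\cite{Clauwens,Nosaka,LS,Nosaka26}. For other solutions much less is known. Even for the cyclic biquandles, the simplest indecomposable involutive solutions, the integral homology has only been conjectured~\cite{PVY,LWY}. In this paper we prove that conjecture as a special case of a formula for all permutation solutions.

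Recall that a \emph{solution} is a set~$X$ with a bijection~$r\colon X^2\to X^2$ such that~$r_1r_2r_1=r_2r_1r_2$ on~$X^3$, where~$r_j$ applies~$r$ in the positions~$j$ and~$j+1$. We always assume that~$X$ is not empty. Lyubashenko's \emph{permutation solutions}~\cite{Drinfeld} are given by
\[
r(x,y)=(f(y),g(x))
\]
for two commuting permutations~$f$ and~$g$ of~$X$. They are involutive if and only if~$fg=\id$, and they are permutation racks if~$g=\id$. We write~$\HY_\bullet$ for Yang--Baxter homology and~$\HN_\bullet$ for its normalized version, see Section~\ref{sec:prelim}.

Let~$S$ be the set of orbits of the product~$\phi=fg$, and let~$S_\fin\subseteq S$ consist of the finite orbits. The homotopy orbit space~$X\ho\phi$ has reduced homology~$\overline{\Z S}$ in degree~$0$ and~$\Z S_\fin$ in degree~$1$, where~$\overline{\Z S}$ is the kernel of the augmentation~$\Z S\to\Z$. We raise these degrees by one and form the graded tensor algebra
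\[
W=\Ten\big(\overline{\rmH}_\bullet(X\ho\phi)[1]\big)=\Ten\big(\overline{\Z S}[1]\oplus\Z S_\fin[2]\big).
\]
The permutation~$g$ acts on~$W$. We denote invariants by~$(-)^g$ and coinvariants by~$(-)_g$. Here is our main result.

\begin{letterthm}\label{T:A}
For every permutation solution, finite or not, and all~$n\geqslant0$, we have
\[
\HY_n(X,r)\;\cong\;(W_n)_g\oplus(W_{n-1})^g.
\]
\end{letterthm}

This is proven in Section~\ref{sec:resolution}. The case~$g=\id$ is the computation of Lebed and Szymik~\cite{LS}, and the plan of our proof is theirs: treat free permutations by hand, resolve an arbitrary permutation by free ones, and recognize Borel homology in the result. They obtain a spectral sequence and show that it degenerates by counting ranks. An argument of that kind determines the action of~$g$ only up to extensions, which is not enough to find the torsion in its coinvariants. We therefore replace the spectral sequence by a natural chain-level equivalence. The coinvariants can then be evaluated.

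\begin{letterthm}\label{T:B}
Given a permutation solution, let~$m$ be the greatest common divisor of the lengths of the finite orbits of~$g$ on~$S$, with~$m=1$ if there are none. Then~$\HY_n(X,r)$ is free abelian for even~$n$, and it is the sum of~$\Z/m$ and a free abelian group for odd~$n$. If~$X$ is finite, then its rank is the number of orbits of~$g$ on~$S^n$.

If the solution is involutive, so that~$S=X$, then the same holds for~$\HN_n(X,r)$, with~$S^n$ replaced by the set of~$n$--tuples in which no two neighbours are equal.
\end{letterthm}

The \emph{cyclic biquandle}~$C_m$ is the set~$\Z/m$ with~$r(x,y)=(y+1,x-1)$. The formula for its normalized homology in the next statement is the conjecture of Przytycki, Vojt\v{e}chovsk\'y, and Yang~\cite{PVY}, see also~\cite[Conj.~1.1]{LWY}.

\begin{letterthm}\label{T:C}
For all~$m\geqslant2$ and~$n\geqslant1$, we have
\[
\HN_n(C_m)\cong
\begin{cases}
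\Z^{(m-1)^{n-1}}\oplus\Z/m&\text{if $n$ is odd,}\\
\Z^{(m-1)^{n-1}}&\text{if $n$ is even.}
\end{cases}
\]
The same formula, with~$m^{n-1}$ in place of~$(m-1)^{n-1}$, holds for~$\HY_n(C_m)$.
\end{letterthm}

Both results are proven in Section~\ref{sec:torsion}. The closest earlier work is that of Liang, Wang, and Yang~\cite{LWY}, who determined the Betti numbers of~$C_m$ and gave estimates for the torsion. Tables in low degrees can be found in~\cite{WY}.

A solution is \emph{non-degenerate} if the first component of~$r(x,y)$ is a bijective function of~$y$ for each~$x$, and the second is a bijective function of~$x$ for each~$y$. It is \emph{indecomposable} if it is not the disjoint union of two non-empty subsolutions. Suppose that such a solution has prime order~$p$. The classification of Etingof, Guralnick, and Soloviev~\cite{EGS} implies that it is a permutation solution, or else has the same homology as one of the \emph{Alexander biquandles}
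\begin{equation}\label{eq:alexander}
X=\F_p,\qquad r(x,y)=\big((1-bc)x+by,\;cx\big),\qquad b,c\in\F_p^\times,\quad bc\neq1,
\end{equation}
see Proposition~\ref{prop:normalform}. Our last result therefore completes the computation in prime order.

\begin{letterthm}\label{T:D}
For the solution~\eqref{eq:alexander}, let~$e$ and~$k$ be the multiplicative orders of~$bc$ and~$b$, respectively. Put~$u=T^{2e-2}z^e$ and~$\eta=\sum_{j=1}^{e-1}T^{2j-1}z^j$, and consider the power series
\[
A=\frac{(1-T)\eta+Tu}{(1-T)(1-T-u-T^2u)},
\qquad
A'=\frac{(1+T)(\eta+Tu)}{1-u-Tu-T^2u}.
\]
Let~$a_n$ and~$a'_n$ be the sums of the coefficients of~$T^nz^N$ in~$A$ and in~$A'$ over all multiples~$N$ of~$k$. Then
\[
\HY_n(X,r)\cong\Z\oplus(\Z/p)^{a_n}\quad(n\geqslant0),
\qquad
\HN_n(X,r)\cong(\Z/p)^{a'_n}\quad(n\geqslant2),
\]
and~$\HN_n(X,r)\cong\HY_n(X,r)$ for~$n\leqslant1$.
\end{letterthm}

For~$c=1$, these solutions are the connected Alexander quandles of prime order, whose homology is due to Clauwens~\cite{Clauwens} in the dihedral case and to Nosaka~\cite{Nosaka} in general. Our proof, in Sections~\ref{sec:away} and~\ref{sec:at}, is a direct computation that does not use these cases.

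\section{Preliminaries on the homology of twisted racks}\label{sec:prelim}

In this section, we express the homology of the solutions that concern us in terms of racks.

Let~$(X,r)$ be a solution. We write the basis elements of the tensor algebra~$\Ten(\Z X)$ as monomials~$x_1\cdots x_n$. For~$1\leqslant j\leqslant n$, the \emph{left face}~$\lambda_j$ applies~$r_1\cdots r_{j-1}$ and then deletes the first letter. The \emph{right face}~$\rho_j$ applies~$r_{n-1}\cdots r_j$ and then deletes the last letter. The complex~$\CY_\bullet(X,r)$ of~\cite{CES} is~$\Ten(\Z X)$ with the differential~$\sum_j(-1)^{j-1}(\lambda_j-\rho_j)$, and its homology is~$\HY_\bullet(X,r)$. A monomial is \emph{degenerate} if some~$r_j$ fixes it. For biquandles, the degenerate monomials span a subcomplex~\cite{PVY,WY}. The quotient is~$\CN_\bullet(X,r)$, with homology~$\HN_\bullet(X,r)$.

A \emph{rack} is a set with an operation~$\rhd$ for which all maps~$y\mapsto x\rhd y$ are automorphisms. It is a \emph{quandle} if~$x\rhd x=x$ for all~$x$. Automorphisms act on monomials letter by letter. There are two operators of degree~$-1$ on~$\Ten(\Z X)$, defined by~$\rmd^0(1)=\rmd^1(1)=0$ and
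\begin{equation}\label{eq:d0d1}
\rmd^0(xw)=w-x\,\rmd^0(w),\qquad
\rmd^1(xw)=x\rhd w-x\,\rmd^1(w).
\end{equation}
They square to zero and anticommute, and~$\rmd^0-\rmd^1$ is the differential of rack homology. For a quandle, both descend to the quotient~$Q_\bullet(X)$ of~$\Ten(\Z X)$ by the monomials with two equal neighbours.

Given an automorphism~$\psi$ of a rack, we define its \emph{twist} by
\[
r(x,y)=\big(x\rhd\psi(y),\;\psi^{-1}(x)\big).
\]

\begin{example}\label{ex:twists}
The permutation solution given by~$f$ and~$g$ is the twist of the permutation rack~$x\rhd y=\phi(y)$, where~$\phi=fg$, by~$\psi=g^{-1}$. It is involutive precisely when this rack is the trivial quandle~$x\rhd y=y$. The solution~\eqref{eq:alexander} is the twist of the quandle~$x\rhd y=(1-\omega)x+\omega y$, where~$\omega=bc$, by~$\psi(y)=c^{-1}y$.
\end{example}

The following change of variables is an instance of the guitar map, see~\cite{LV}.

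\begin{lemma}\label{lem:guitar}
The twist is a solution, and~$\CY_\bullet(X,r)$ is isomorphic to~$\Ten(\Z X)$ with the differential~$\rmd^0-\psi\rmd^1$. For a quandle,~$\CN_\bullet(X,r)$ is isomorphic to~$Q_\bullet(X)$ with the same differential.
\end{lemma}

\begin{proof}
The map~$r'(x,y)=(x\rhd y,x)$ is a solution by self-distributivity. The alternating sums of its left and right faces are~$\rmd^0$ and~$\rmd^1$. Let~$J\colon X^n\to X^n$ apply~$\psi^{j-n}$ to the~$j$--th letter. Then~$Jr_j=r'_jJ$ for all~$j$, so~$r$ is a solution. The map~$J$ commutes with deleting the first letter. If~$\delta$ deletes the last letter, then~$J\delta=\psi\delta J$. Hence~$J$ transforms the differential into~$\rmd^0-\psi\rmd^1$. For a quandle, the fixed points of~$r'$ are the pairs~$(x,x)$, and the last claim follows.
\end{proof}

We use these identifications from now on. To treat all~$\psi$ at once, we replace~$\psi$ by a variable~$v$. This gives the twisted rack and quandle complexes of~\cite{CES:twisted},
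\[
\tCR_\bullet(X)=\Z[v^{\pm1}]\otimes\Ten(\Z X),\qquad
\tCQ_\bullet(X)=\Z[v^{\pm1}]\otimes Q_\bullet(X),\qquad
\rmd=\rmd^0-v\,\rmd^1.
\]
We denote the homology of the first one by~$\tHR_\bullet(X)$.

\begin{proposition}\label{prop:wang}
For the twist of a rack by~$\psi$, there is an exact sequence of complexes
\[
0\longrightarrow\tCR_\bullet(X)\xrightarrow{\;v-\psi\;}\tCR_\bullet(X)\longrightarrow\CY_\bullet(X,r)\longrightarrow0.
\]
For a quandle, there is also such a sequence with~$\tCQ$ and~$\CN$.
\end{proposition}

\begin{proof}
The last map is~$v^iw\mapsto\psi^i(w)$, which is a chain map by Lemma~\ref{lem:guitar}. For any abelian group~$M$ with an automorphism~$\psi$, the map~$v-\psi$ on~$\Z[v^{\pm1}]\otimes M$ is injective, and this formula identifies its cokernel with~$M$.
\end{proof}

In the twisted complexes, the formulas~\eqref{eq:d0d1} give
\begin{equation}\label{eq:homotopy}
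\rmd(xw)=w-v(x\rhd w)-x\,\rmd(w).
\end{equation}
For permutation racks and~$v=1$, this is the identity on which~\cite{LS} is built. It shows that left multiplication by~$x$ is a chain homotopy:

\begin{lemma}\label{lem:homotopy}
For each~$x$ in~$X$, the automorphism~$w\mapsto v(x\rhd w)$ of~$\tCR_\bullet(X)$ is homotopic to the identity. For a quandle, the same holds on~$\tCQ_\bullet(X)$.\qed
\end{lemma}

\section{Trivial quandles and free permutation racks}\label{sec:free}

In this section, we show that a free permutation rack has the same twisted homology as the trivial quandle on its set of orbits. We fix a non-empty set~$S$ and abbreviate~$I=\overline{\Z S}$.

\begin{lemma}\label{lem:Q}
For~$n\geqslant1$, multiplication is an isomorphism~$I^{\otimes(n-1)}\otimes\Z S\to Q_n(S)$. The complex~$(Q_\bullet(S),\rmd^0)$ is exact, and its group of~$n$--cycles is~$I^{\otimes n}$ for all~$n\geqslant0$.
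\end{lemma}

\begin{proof}
Let~$n\geqslant2$. The group~$Q_n(S)$ is the direct sum of the groups~$(\Z S/\Z s)\otimes w$, where~$w$ runs through the basis of~$Q_{n-1}(S)$ and~$s$ is the first letter of~$w$. The map~$I\to\Z S/\Z s$ is an isomorphism for each~$s$. Hence multiplication is an isomorphism~$I\otimes Q_{n-1}(S)\to Q_n(S)$, and the first claim follows by induction. For~$\xi_j\in I$ and~$s\in S$, we get
\[
\rmd^0(\xi_1\cdots\xi_{n-1}s)=(-1)^{n-1}\xi_1\cdots\xi_{n-1}
\]
from~\eqref{eq:d0d1}. So the differential on~$Q_n(S)$ has kernel~$I^{\otimes n}$ and image~$I^{\otimes(n-1)}$.
\end{proof}

We regard~$\Ten(I)$ as a complex with~$I^{\otimes n}$ in degree~$n$ and with zero differential.

\begin{proposition}\label{prop:trivial}
For the trivial quandle on~$S$, the natural map~$\Ten(I)\to\tCQ_\bullet(S)$ is a quasi-isomorphism, and~$v$ acts on the homology as the identity.
\end{proposition}

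\begin{proof}
Here~$\rmd=(1-v)\rmd^0$. By Lemma~\ref{lem:Q}, the~$n$--cycles are~$\Z[v^{\pm1}]\otimes I^{\otimes n}$, and the~$n$--boundaries are their multiples by~$1-v$.
\end{proof}

A permutation is \emph{free} if all its orbits are infinite. The next proof adapts the treatment of free permutation racks in~\cite[Sec.~2]{LS} to the twisted complex.

\begin{theorem}\label{thm:free}
Let~$\phi$ be a free permutation of a set~$F$, with set of orbits~$S$. Give~$F$ the operation~$x\rhd y=\phi(y)$ and~$S$ the trivial one. Then the projection
\[
\tCR_\bullet(F)\longrightarrow\tCQ_\bullet(S)
\]
is a quasi-isomorphism.
\end{theorem}

\begin{proof}
We identify~$S$ with a set of orbit representatives and choose an element~$t$ in it. Put~$C=\tCR_\bullet(F)$ and~$\tau=v\phi$. The automorphism~$\tau$ permutes the basis elements~$v^ix_1\cdots x_n$ freely. For~$n\geqslant1$, each of its orbits contains exactly one element with~$x_1\in S$. For~$n=0$, the only orbit is that of~$1$. Therefore~$1-\tau$ is injective, and~$C=\Z\oplus(\Z S)C\oplus(1-\tau)C$. Using~$\Z S=I\oplus\Z t$, we obtain
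\[
C=\Z\oplus IC\oplus tC\oplus(1-\tau)C.
\]
By~\eqref{eq:homotopy}, we have~$\rmd(tw)\equiv(1-\tau)w$ modulo~$tC$. It follows that~$\rmd$ is injective on~$tC$ and that
\[
C=\Z\oplus IC\oplus\big(tC\oplus\rmd(tC)\big).
\]
The summand in parentheses is an acyclic subcomplex. Equation~\eqref{eq:homotopy} also gives~$\rmd(\xi w)=-\xi\,\rmd(w)$ for~$\xi\in I$, so that~$IC$ is a subcomplex isomorphic to~$I\otimes C[1]$.

Thus~$\rmH_0(C)=\Z$, and multiplication is an isomorphism~$I\otimes\rmH_{n-1}(C)\to\rmH_n(C)$ for~$n\geqslant1$. By induction, the inclusion~$\Ten(I)\to C$ is a quasi-isomorphism. Its composition with the projection is the quasi-isomorphism of Proposition~\ref{prop:trivial}, and the claim follows.
\end{proof}

The proof made choices, but the maps in Proposition~\ref{prop:trivial} and Theorem~\ref{thm:free} do not depend on them. We can therefore apply these maps to simplicial objects.

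\section{Free resolutions and Borel homology}\label{sec:resolution}

We now pass from free permutations to arbitrary ones and prove Theorem~\ref{T:A}.

Let~$\phi$ be a permutation of~$X$. Let~$\mathrm{E}\Z_\bullet$ be the contractible simplicial set with~$\Z^{i+1}$ as its set of~$i$--simplices, on which~$\Z$ acts freely by translation. The diagonal action makes~$F_\bullet=\mathrm{E}\Z_\bullet\times X$ a simplicial object in free permutation racks, with a morphism to~$X$. Its simplicial set of orbits~$Y_\bullet$ is the \emph{homotopy orbit space}~$X\ho\phi$. The homology of~$Y_\bullet$ is that of the group~$\Z$ with coefficients in~$\Z X$. It vanishes above degree~$1$, and there are natural isomorphisms
\begin{equation}\label{eq:borel}
\rmH_0(X\ho\phi)\cong(\Z X)_\phi=\Z S,\qquad
\rmH_1(X\ho\phi)\cong(\Z X)^\phi\cong\Z S_\fin.
\end{equation}
In the last one, a finite orbit corresponds to the sum of its elements.

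\begin{theorem}\label{thm:natural}
For every permutation rack~$(X,\phi)$, there is an isomorphism~$\tHR_\bullet(X)\cong W$ that commutes with all automorphisms of~$(X,\phi)$. The variable~$v$ acts as the identity.
\end{theorem}

\begin{proof}
We turn simplicial chain complexes into double complexes, using the alternating sum of the face maps, and consider the natural maps
\[
\tCR_\bullet(X)\longleftarrow
\Tot\tCR_\bullet(F_\bullet)\longrightarrow
\Tot\tCQ_\bullet(Y_\bullet)\longleftarrow
\Tot\Ten(\overline{\Z Y_\bullet}).
\]
For each~$q$, the projection~$(F_\bullet)^q=(\mathrm{E}\Z_\bullet)^q\times X^q\to X^q$ is a weak equivalence. So the first map is a quasi-isomorphism in each rack degree. The other two are quasi-isomorphisms in each simplicial degree, by Theorem~\ref{thm:free} and Proposition~\ref{prop:trivial}. The double complexes lie in the first quadrant, so all three maps are quasi-isomorphisms.

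The differential of~$\Ten(-)$ is zero. Hence the complex on the right is the direct sum, over~$q\geqslant0$, of the chain complexes of the simplicial abelian groups~$\overline{\Z Y_\bullet}^{\,\otimes q}$, shifted by~$q$. The homology of~$\overline{\Z Y_\bullet}$ is~$\overline{\rmH}_\bullet(X\ho\phi)$, which is free by~\eqref{eq:borel}. The Eilenberg--Zilber and K\"unneth theorems now identify the homology of the sum with~$W$, and they do so naturally.

The automorphism~$\phi$ acts trivially on the groups~\eqref{eq:borel}, hence on~$W$ and on~$\tHR_\bullet(X)$. So does~$v\phi$, by Lemma~\ref{lem:homotopy}. Therefore~$v$ acts trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Example~\ref{ex:twists}, we can apply Proposition~\ref{prop:wang} with~$\psi=g^{-1}$. By Theorem~\ref{thm:natural}, the map~$v-\psi$ induces~$1-g^{-1}$ on~$W$. The long exact sequence in homology gives short exact sequences
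\[
0\longrightarrow(W_n)_g\longrightarrow\HY_n(X,r)\longrightarrow(W_{n-1})^g\longrightarrow0,
\]
where~$W_{-1}=0$. They split, because the group on the right is a subgroup of a free abelian group.
\end{proof}

For an involutive permutation solution, we can use Proposition~\ref{prop:trivial} in place of Theorem~\ref{thm:natural}. With~$I=\overline{\Z X}$, the same argument gives
\begin{equation}\label{eq:normalized}
\HN_n(X,r)\cong(I^{\otimes n})_g\oplus(I^{\otimes(n-1)})^g\qquad(n\geqslant1).
\end{equation}

\begin{remark}
For~$g=\id$, Theorem~\ref{T:A} says that the rack homology of~$(X,\phi)$ is~$W_n\oplus W_{n-1}$ in degree~$n$. If~$S$ is finite, the Poincar\'e series is~$(1+T)/(1-(|S|-1)T-|S_\fin|T^2)$, as found in~\cite{LS}.
\end{remark}

\section{The torsion is cyclic}\label{sec:torsion}

In this section, we evaluate the coinvariants and deduce Theorems~\ref{T:B} and~\ref{T:C}. Let~$g$ be a permutation of a non-empty set~$S$, viewed as an action of~$\Z$. Put~$I=\overline{\Z S}$, and let~$m$ be as in Theorem~\ref{T:B}.

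\begin{lemma}\label{lem:permutation}
A tensor product of copies of~$I$ and~$\Z S$, with at least one factor~$\Z S$, has a basis that is permuted by~$g$. In particular, its coinvariants are free abelian.
\end{lemma}

\begin{proof}
Write the product as~$\Z S\otimes M=\bigoplus_{s\in S}s\otimes M$. In the summand for~$s$, use the basis~$\{s'-s\mid s'\neq s\}$ for each factor~$I$ of~$M$, and the basis~$S$ for each factor~$\Z S$. Then~$g$ maps the basis of the summand for~$s$ to the basis of the summand for~$g(s)$.
\end{proof}

\begin{lemma}\label{lem:powers}
The group~$(I^{\otimes n})_g$ is free abelian for even~$n$, and it is the sum of~$\Z/m$ and a free abelian group for odd~$n$.
\end{lemma}

\begin{proof}
We can assume~$n\geqslant1$. Let~$K\subseteq\Z$ be the subgroup generated by the stabilizers of the points of~$S$. It is~$m\Z$ if there is a finite orbit, and it is zero otherwise.

There is a~$K$--invariant element~$\xi\in\Z S$ with augmentation~$1$. This is clear if~$K=0$. In the other case, the lengths of the finite~$K$--orbits have greatest common divisor~$1$, and we take a suitable integral combination of orbit sums. Put~$Q=(Q_\bullet(S),\rmd^0)$. We have~$\rmd^0(\xi w)=w-\xi\,\rmd^0(w)$, so multiplication by~$\xi$ is a~$K$--equivariant contraction of~$Q$. Hence the complex of coinvariants~$Q_K$ is exact.

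The stabilizer of every non-empty monomial lies in~$K$. So the terms of~$Q_K$ in positive degrees are free modules over the group ring of~$\Z/K$, and they form a resolution of~$Q_0=\Z$. This shows
\[
\rmH_{n+1}(Q_g)\cong\rmH_n(\Z/K),
\]
with group homology on the right. By Lemma~\ref{lem:Q}, the module~$I^{\otimes n}$ is the cokernel of~$Q_{n+2}\to Q_{n+1}$. Coinvariants preserve cokernels, so there is an exact sequence
\[
0\longrightarrow\rmH_n(\Z/K)\longrightarrow(I^{\otimes n})_g\longrightarrow(Q_n)_g.
\]
The last group is free abelian. Therefore~$(I^{\otimes n})_g$ is the sum of~$\rmH_n(\Z/K)$ and a free abelian group. The homology of~$\Z$ is free, and~$\rmH_n(\Z/m)$ is~$\Z/m$ for odd~$n$ and zero for even~$n>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The module~$W_n$ is the sum of~$I^{\otimes n}$ and of tensor products with at least one factor~$\Z S_\fin$. Since~$\Z S_\fin$ is a direct summand of the module~$\Z S$, the latter have free coinvariants by Lemma~\ref{lem:permutation}. The statements about torsion and freeness now follow from Theorem~\ref{T:A}, formula~\eqref{eq:normalized}, and Lemma~\ref{lem:powers}.

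Suppose that~$X$ is finite. Then~$S_\fin=S$, and~$g$ generates a finite group. The rank of~$\HY_n(X,r)$ is the average of the traces of the elements of this group on~$W_n\oplus W_{n-1}$. For an element with~$s$ fixed points in~$S$, these traces have the generating series
\[
\frac{1+T}{1-(s-1)T-sT^2}=\frac1{1-sT}=\sum_{n\geqslant0}s^nT^n.
\]
The average of the numbers~$s^n$ is the number of orbits on~$S^n$. In the normalized case, Lemma~\ref{lem:Q} shows that~$I^{\otimes n}\oplus I^{\otimes(n-1)}$ has the same character as~$Q_n(S)$. So the rank of~$\HN_n(X,r)$ is the number of orbits on the monomial basis of~$Q_n(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}]
For the cyclic biquandle,~$S=\Z/m$ is a single orbit of length~$m$. For~$n\geqslant1$, all orbits on~$S^n$ have length~$m$ as well. There are~$m^n$ tuples, and~$m(m-1)^{n-1}$ of them have no equal neighbours. Now apply Theorem~\ref{T:B}.
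\end{proof}

\begin{example}
For~$C_3$, the groups~$\HY_1,\dots,\HY_4$ are~$\Z\oplus\Z/3$, $\Z^3$, $\Z^9\oplus\Z/3$, and~$\Z^{27}$, in agreement with~\cite[Table~1]{WY}.
\end{example}

\section{Solutions of prime order: away from the prime}\label{sec:away}

We now turn to Theorem~\ref{T:D}. First, we justify the restriction to the solutions~\eqref{eq:alexander}. The main theorem of~\cite{EGS} states that every indecomposable non-degenerate solution of prime order~$p$ is isomorphic to a solution on~$\F_p$ for which~$r$ is an affine map.

\begin{proposition}\label{prop:normalform}
An indecomposable non-degenerate solution of prime order is a permutation solution, or it has the same groups~$\HY_\bullet$ and~$\HN_\bullet$ as one of the solutions~\eqref{eq:alexander}.
\end{proposition}

\begin{proof}
We can assume~$r(x,y)=(ax+by+s,\;cx+a'y+t)$, where~$b,c\neq0$ by non-degeneracy. If~$a=a'=0$, this is a permutation solution. Conjugating~$r$ by the flip of~$X^2$ exchanges~$a$ and~$a'$. It does not affect the homology, since reversing all monomials identifies the two differentials up to a sign in each degree. So we can assume~$a\neq0$. Comparing the first components in the braid relation gives
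\[
a\big((a+bc-1)x+ba'y+s+bt\big)=0
\]
for all~$x$ and~$y$. Hence~$a=1-bc$, $a'=0$, and~$s=-bt$. This says that~$r$ is the twist of the quandle~$x\rhd y=(1-\omega)x+\omega y$, where~$\omega=bc\neq1$, by~$\psi(y)=c^{-1}(y-t)$.

Write~$\phi_x$ for the map~$y\mapsto x\rhd y$. Every translation of~$\F_p$ has the form~$\phi_x\phi_0^{-1}=(v\phi_x)(v\phi_0)^{-1}$. By Lemma~\ref{lem:homotopy}, translations act on~$\tCR_\bullet(X)$ and~$\tCQ_\bullet(X)$ by maps homotopic to the identity. So the homotopy class of~$v-\psi$ does not depend on~$t$. By Proposition~\ref{prop:wang}, the homology of the solution is that of the cone of~$v-\psi$, and we can take~$t=0$.
\end{proof}

For the rest of the paper,~$(X,r)$ is the solution~\eqref{eq:alexander}, and~$\omega=bc$. The one-element solution~$\{0\}$ is a retract of it. Its groups~$\HY_n$ are~$\Z$ for all~$n\geqslant0$. Its groups~$\HN_n$ are~$\Z$ for~$n\leqslant1$ and zero otherwise. The next proof uses averaging as in~\cite{EG} and the splitting of~\cite{LN}.

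\begin{proposition}\label{prop:away}
The inclusion~$\{0\}\to X$ induces isomorphisms on~$\HY_\bullet$ and~$\HN_\bullet$ after inverting~$p$.
\end{proposition}

\begin{proof}
We tensor all complexes with~$\Z[1/p]$. Let~$C=\tCR_\bullet(X)$, and let~$C'$ be its complex of coinvariants under the translations. These form a group of order~$p$ that acts trivially on homology, so~$C\to C'$ is a quasi-isomorphism. Both complexes contain~$\tCR_\bullet(\{0\})$, and we denote the quotients by~$D$ and~$D'$. The automorphism~$\tau=v\phi_0$ permutes the bases of~$D$ and~$D'$ freely. Hence~$1-\tau$ is injective on both, and the five lemma shows that the map of coinvariants~$D_\tau\to D'_\tau$ is a quasi-isomorphism.

Every non-empty monomial has a unique translate that starts with the letter~$0$. So prefixing that letter is a~$\tau$--equivariant isomorphism~$D_{n-1}\to D'_n$. By~\eqref{eq:homotopy}, it anticommutes with the differentials modulo~$1-\tau$. We get
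\[
\rmH_n(D_\tau)\cong\rmH_n(D'_\tau)\cong\rmH_{n-1}(D_\tau),
\]
and all these groups vanish by induction. Thus~$1-\tau$ is invertible on~$\rmH_\bullet(D)$. It is also zero there, by~\eqref{eq:homotopy} with~$x=0$. So~$D$ is acyclic, and Proposition~\ref{prop:wang} gives the claim for~$\HY_\bullet$.

For~$\HN_\bullet$, it suffices to split the projection~$\CY_\bullet\to\CN_\bullet$ naturally. For any quandle, put~$\alpha(1)=1$ and
\[
\alpha(x_1\cdots x_n)=(x_1-x_2)\cdots(x_{n-1}-x_n)\,x_n.
\]
This map is natural, vanishes on monomials with equal neighbours, and is the identity modulo such monomials. If~$w$ is a monomial with first letter~$y$, then~\eqref{eq:d0d1} and~$y\rhd y=y$ give
\[
\alpha(x\,\rmd^1w)=(x-y)\,\alpha(\rmd^1w)+\alpha(y\rhd w).
\]
By induction on the length, we obtain
\[
\alpha\rmd^1(xw)=x\rhd\alpha(w)-y\rhd\alpha(w)-(x-y)\,\rmd^1\alpha(w)=\rmd^1\alpha(xw).
\]
The case of the trivial quandle shows that~$\alpha$ commutes with~$\rmd^0$ as well. Hence it commutes with~$\rmd^0-\psi\rmd^1$ and provides the splitting.
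\end{proof}

\section{Solutions of prime order: at the prime}\label{sec:at}

It remains to find the~$p$--torsion. In this section, we take coefficients in the ring~$\Z_p$ of~$p$--adic integers, and we identify~$\F_p^\times$ with the~$(p-1)$--st roots of unity in it. Note that~$e\geqslant2$, and that both~$e$ and~$k$ divide~$p-1$.

Let~$\Lambda$ be the group ring of the additive group~$\F_p$ over~$\Z_p$. As in Mochizuki's cocycle computations~\cite{Mochizuki}, we pass to differences, and identify the~$n$--chains with~$\Lambda^{\otimes n}$ by
\[
x_1\cdots x_n\longmapsto[x_1]\otimes[x_2-x_1]\otimes\dots\otimes[x_n-x_{n-1}].
\]
The normalized chains become~$\Lambda\otimes(\Lambda/\Z_p)^{\otimes(n-1)}$. The group~$\F_p^\times$ acts on everything by scaling. An element has \emph{weight}~$a\in\Z/(p-1)$ if each~$\gamma\in\F_p^\times$ acts on it as multiplication by~$\gamma^a$, and~$\Lambda$ is the direct sum of its weight spaces.

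Consider a tensor whose~$n$ factors are homogeneous. Let~$N_j$ be the sum of the weights of its first~$j$ factors, and put~$N=N_n$. For~$j<n$, let~$\mu_j$ multiply the factors~$j$ and~$j+1$, and let~$\mu_n$ apply the augmentation to the last factor. The~$j$--th face in~$\rmd^0$ is~$\mu_j$. The~$j$--th face in~$\rmd^1$ first scales the factors after the~$j$--th by~$\omega$, so it is~$\omega^{N-N_j}\mu_j$. Since~$\psi$ acts as~$c^{-N}$, the differential on our tensor is
\begin{equation}\label{eq:weights}
\rmd^0-\psi\rmd^1=\sum_{j=1}^n(-1)^{j-1}\big(1-b^N\omega^{-N_j}\big)\mu_j.
\end{equation}
Let~$U$ be this complex for the parameters~$(1,\omega)$ in place of~$(b,c)$, and let~$U'$ be its normalized quotient.

\begin{lemma}\label{lem:weights}
The complexes~$\CY_\bullet(X,r)\otimes\Z_p$ and~$\CN_\bullet(X,r)\otimes\Z_p$ are homotopy equivalent to the sums of those weight components of~$U$ and~$U'$, respectively, whose weight is divisible by~$k$.
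\end{lemma}

\begin{proof}
In weights with~$b^N=1$, the differential~\eqref{eq:weights} is that of~$U$. Prefixing the letter~$0$ preserves weights and commutes with~$\psi$. By~\eqref{eq:d0d1}, it is a null-homotopy for~$1-\psi\phi_0$, which is~$1-b^N$ in weight~$N$. If~$b^N\neq1$, this is a unit, and the component is contractible.
\end{proof}

We call a position~$j\geqslant1$ in a homogeneous tensor a \emph{wall} if~$e$ divides~$N_j$. These are the positions at which the coefficient of~$\mu_j$ in the differential of~$U$ vanishes. Let~$B\subseteq U$ be spanned by the non-empty tensors whose only wall is the last position. Let~$E\subseteq U$ be spanned by the tensors without walls, including the empty one. Both are subcomplexes. Cutting tensors at their walls gives an isomorphism of complexes
\begin{equation}\label{eq:blocks}
U\cong\bigoplus_{q\geqslant0}B^{\otimes q}\otimes E.
\end{equation}
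Let~$B'$ and~$E'$ be the images of~$B$ and~$E$ in~$U'$. In~$E_n$ for~$n\geqslant1$, and in~$B_n$ for~$n\geqslant2$, the first tensor factor has non-zero weight. So it lies in the augmentation ideal, and passing to~$\Lambda/\Z_p$ does not affect it. It follows that the unit of~$\Lambda$ spans a direct summand~$\Z_p[1]$ of the complex~$B'$, split off by the augmentation, and that
\begin{equation}\label{eq:blocks'}
U'\cong E'\oplus\bigoplus_{q\geqslant1}B'\otimes\big(B'/\Z_p[1]\big)^{\otimes(q-1)}\otimes E'.
\end{equation}

\begin{lemma}\label{lem:exponent}
The torsion in the homology of~$U$ and~$U'$ is annihilated by~$p$.
\end{lemma}

\begin{proof}
Left multiplication by the sum of all letters commutes with~$\psi$. By~\eqref{eq:d0d1}, it is a homotopy between multiplication by~$p$ and the map~$\sum_x\psi\phi_x$. In~$U$ and~$U'$ we have~$\psi=\omega^{-1}$, so this map is the sum of all translations. It multiplies the first tensor factor by~$\sum_x[x]$, and this element annihilates the augmentation ideal.

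The complexes~$B$ and~$E$ are direct summands of~$U$. Hence~$p$ annihilates~$\rmH_n(E)$ for~$n\geqslant1$, the group~$\rmH_n(B)$ for~$n\geqslant2$, and the kernel of the augmentation~$\rmH_1(B)\to\Z_p$. Also~$\rmH_0(E)=\Z_p$. The same holds for~$B'$ and~$E'$. So the homology groups of all factors in~\eqref{eq:blocks} and~\eqref{eq:blocks'} are sums of copies of~$\Z_p$ and~$\Z/p$. By the K\"unneth theorem, this property passes to tensor products.
\end{proof}

It now suffices to count dimensions modulo~$p$. We record a class of degree~$n$ and weight~$N$ by the monomial~$T^nz^N$, with the exponent of~$z$ read modulo~$p-1$.

\begin{proposition}\label{prop:series}
The homology with coefficients in~$\F_p$ has the series
\[
P_B=T+\frac{T(1+T)u}{1-u}\quad\text{for $B$ and $B'$,}
\qquad
P_E=1+\frac{(1+T)\eta}{1-u}\quad\text{for $E$ and $E'$.}
\]
\end{proposition}

\begin{proof}
The augmentation ideal of~$\Lambda/p$ modulo its square has weight~$1$. So we can write~$\Lambda/p=\F_p[\pi]/(\pi^p)$ with~$\pi$ of weight~$1$. We encode a tensor of powers of~$\pi$ by the partial sums of its exponents. These are integers~$0=N_0\leqslant N_1\leqslant\dots\leqslant N_n$ with all gaps~$N_j-N_{j-1}$ smaller than~$p$. We divide each such basis element by the product of those factors~$1-\omega^{-N_j}$ that are non-zero. The differential then becomes the signed sum of the deletions of the entries~$N_j$ not divisible by~$e$. A term is zero if the deletion creates a gap of size at least~$p$ or lowers the last entry.

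For an integer~$L\geqslant0$, let~$G_L$ be spanned by the sequences with~$n\geqslant1$ and~$N_n=L$ in which none of~$N_1,\dots,N_{n-1}$ is divisible by~$e$. It has weight~$L$, and
\[
B/p=\bigoplus_{e\mid L}G_L,\qquad E/p=\F_p\oplus\bigoplus_{e\nmid L}G_L.
\]
The corresponding summand~$G'_L$ of~$B'/p$ or~$E'/p$ is the quotient by the sequences with a repetition among~$N_1,\dots,N_n$.

We claim that~$G_L\to G'_L$ is a quasi-isomorphism. Filter both sides by the number of distinct entries. In the associated graded complex of~$G_L$, the summand for a given set of entries is, up to a shift, a tensor product with one factor for each entry not divisible by~$e$. That factor has a generator for each multiplicity~$1,2,3,\dots$. Its differential vanishes on even multiplicities and is an isomorphism on odd multiplicities greater than~$1$. Only multiplicity~$1$ survives, which proves the claim.

Let~$\nu(1)<\nu(2)<\cdots$ be the positive integers not divisible by~$e$, and let~$\nu(1),\dots,\nu(M-1)$ be those below~$L$. A \emph{window} is a set of~$p-1$ consecutive integers in the open interval~$(0,L)$. In degree~$n$, a basis of~$G'_L$ consists of the~$(n-1)$--element subsets of~$\{\nu(1),\dots,\nu(M-1)\}$ that meet every window. Put~$\ell=(p-1)(e-1)/e$. Each window contains exactly~$\ell$ successive values of~$\nu$.

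Conversely, consider a run of~$\ell$ successive values of~$\nu$ below~$L$, starting at~$a$. The interval~$[a,a+p-2]$ contains these values and no others. It is a window unless its right end equals~$L$ and is a multiple of~$e$. In that case~$a-1$ is a multiple of~$e$ as well, and~$[a-1,L-1]$ is a window with the same values of~$\nu$, unless~$a=1$. So every run comes from a window, except when~$L=p-1$.

If~$L=p-1$, there are no windows. Then~$G'_L$ is the shifted augmented chain complex of a non-empty simplex, and it is acyclic. For all other~$L$, put~$h=\ell+1$. The basis of~$G'_L$ corresponds to the subsets of~$\{1,\dots,M-1\}$ that cut the interval~$[0,M]$ into pieces of length less than~$h$. This identifies~$G'_L$ with the part of internal degree~$M$ of the reduced bar complex of the algebra~$\F_p[y]/(y^h)$, where~$y$ has degree~$1$. The minimal resolution of~$\F_p$ over this algebra alternates between multiplication by~$y$ and by~$y^{h-1}$. Hence, for each~$j\geqslant1$, there is one class in degree~$2j-1$ with~$M=(j-1)h+1$ and one in degree~$2j$ with~$M=jh$, and there are no others. In both cases~$M\equiv j$ modulo~$\ell$. Since~$\nu(i+\ell)=\nu(i)+p-1$, we have~$\nu(M)\equiv\nu(j)$ modulo~$p-1$.

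If~$e\nmid L$, then~$L=\nu(M)$, and every~$M\geqslant1$ occurs once. Using~$\nu(j)=j$ for~$j<e$ and~$\nu(j+e-1)=\nu(j)+e$, we get
\[
P_E=1+(1+T)\sum_{j\geqslant1}T^{2j-1}z^{\nu(j)}=1+\frac{(1+T)\eta}{1-u}.
\]
If~$e\mid L$, then~$L=\nu(M)-1$, and~$M$ runs through the positive integers congruent to~$1$ modulo~$e-1$. Since~$e-1$ divides~$\ell$, this means~$j=i(e-1)+1$ for some~$i\geqslant0$. The weight is then~$\nu(j)-1=ie$, so the two classes contribute~$T(1+T)u^i$. The class with~$j=1$ and~$M=h$ has to be omitted, because it belongs to the exceptional value~$L=p-1$. This gives~$P_B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:D}]
By~\eqref{eq:blocks},~\eqref{eq:blocks'}, and Proposition~\ref{prop:series}, the homology of~$U$ and~$U'$ with coefficients in~$\F_p$ has the series
\begin{align*}
\frac{P_E}{1-P_B}
&=\frac{1-u+(1+T)\eta}{1-T-u-T^2u}
=\frac1{1-T}+(1+T)A,\\
\frac{(1+T)P_E}{1+T-P_B}
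&=\frac{(1+T)\big(1-u+(1+T)\eta\big)}{1-u-Tu-T^2u}
=(1+T)+(1+T)A',
\end{align*}
respectively. By Lemma~\ref{lem:weights}, the terms whose weight is divisible by~$k$ give the dimensions of the homology of~$\CY_\bullet(X,r)\otimes\F_p$ and~$\CN_\bullet(X,r)\otimes\F_p$.

By Proposition~\ref{prop:away} and Lemmas~\ref{lem:weights} and~\ref{lem:exponent}, each integral homology group is the sum of the corresponding group for~$\{0\}$ and an elementary abelian~$p$--group. The solution~$\{0\}$ accounts for the terms~$1/(1-T)$ and~$1+T$. By the universal coefficient theorem, each summand~$\Z/p$ in degree~$n$ contributes~$(1+T)T^n$. So the numbers of these summands are~$a_n$ and~$a'_n$. Finally, the series~$A$ and~$A'$ both equal~$Tz$ modulo~$T^2$, which gives the statement for~$n\leqslant1$.
\end{proof}

\begin{example}
If~$c=1$, then~$k=e$, and the terms that involve~$\eta$ do not contribute. We recover Nosaka's result~\cite{Nosaka} in the form
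\[
\sum_{n}a'_nT^n=\frac{T^{2e-1}+T^{2e}}{1-T^{2e-2}-T^{2e-1}-T^{2e}}.
\]
At the other extreme, take~$b=1$ and~$c=-1$, so that~$r(x,y)=(2x+y,-x)$, with~$e=2$ and~$k=1$. Then all terms contribute, and for every odd prime~$p$ we find
\[
\sum_{n}a'_nT^n=\frac{T+T^3}{1-T-T^3}=T+T^2+2T^3+3T^4+4T^5+6T^6+\cdots.
\]
\end{example}

\end{document}
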